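\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,mathtools,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newcommand{\tuple}[1]{\overline{#1}}
\newcommand{\pres}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\lee}{\leq_{\mathrm{e}}}
\newcommand{\cK}{\mathcal{K}}

\declaretheorem[numberwithin=section]{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\title{On Finite Systems of Equations and a Higman Theorem for Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higman's embedding theorem replaces a computably enumerable system of group equations by a finite system with more unknowns. It is the main link between existentially closed groups and computability. We show that if the system has a solution generating an acylindrically hyperbolic group, then it follows from a finite system in the \emph{same} unknowns that still has such a solution.

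We prove that every finitely generated, recursively presented, acylindrically hyperbolic group has a finitely presented acylindrically hyperbolic quotient, and that this relativises to the enumeration degrees. As an application, we build a finitely presented acylindrically hyperbolic group that is a quotient of every non-elementary hyperbolic group. We also derive consequences for the local structure of existentially closed groups.
\end{abstract}

\maketitle

\section*{Overview of results}

Higman's theorem makes each finitely generated, recursively presented group $G$ a subgroup of a finitely presented group. Our main result is a dual statement: if $G$ is acylindrically hyperbolic, then it maps \emph{onto} a finitely presented group that is again acylindrically hyperbolic (Theorem \ref{main}). Any property that passes to quotients is thereby transferred from $G$ to a finitely presented group. Theorem \ref{systems} is a version for systems of equations.

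The principal application is a finitely presented acylindrically hyperbolic group onto which all non-elementary hyperbolic groups map (Theorem \ref{common}). It has a fixed point whenever it acts on a finite-dimensional contractible Hausdorff space. We also obtain a finitely presented group with no universal acylindrical action (Corollary \ref{universal}), and we write Ziegler's canonical existentially closed groups as unions of quotients of a prescribed group (Theorem \ref{ec}). The main theorem fails if a recursive presentation is replaced by a word problem of low degree (Proposition \ref{sharp}).

\section*{Introduction}

We begin with the setting from which the problem comes.

\begin{defn}
A group $M$ is \emph{existentially closed} if each finite system of equations and inequations over $M$ that can be solved in a supergroup of $M$ can be solved in $M$.
\end{defn}

Although the definition mentions only finite systems, these groups are governed by computability theory. The reason is the following theorem. In it, $W(G)$ is the word problem of $G$ and $\lee$ is enumeration reducibility. A \emph{finitely presented extension} of $H$ is a supergroup of $H$ obtained by adding finitely many generators and relations.

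\begin{theorem}[{\cite{Higman}; \cite[Theorem II.3.10]{Ziegler}}]\label{higman}
For finitely generated groups $G$ and $H$, we have $W(G)\lee W(H)$ iff $G$ embeds in a finitely presented extension of $H$.
\end{theorem}

I.\ Scott \cite{Scott} uses this theorem to find the least Turing degree of an existentially closed group containing a given finitely generated group. The second half of that paper concerns finitely generated subgroups, and there a result of a different kind is needed. A solution of a finite system of equations generates a \emph{quotient} of the corresponding finitely presented group. So the relevant fact is Miller's theorem \cite{Miller} that some nontrivial finitely presented group has no nontrivial quotient with solvable word problem. Scott determines the degree-theoretic limits of this phenomenon, which turn out to be given by the PA degrees.

This leads to a general question: what can finitely many equations force on the group generated by a solution? Can they force as much as a c.e.\ set of equations? Theorem \ref{higman} does not say, because it introduces auxiliary unknowns and controls only the subgroup generated by the original ones. The same holds for its refinements, such as the undistorted embeddings of \cite{OS,Wagner} and the recent embeddings into finitely presented simple groups \cite{OpenAI}.

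Some hypothesis is necessary. A simple group that is recursively but not finitely presented has no nontrivial finitely presented quotient. We show that acylindrical hyperbolicity, the standard setting for small cancellation theory, is enough.

\begin{restatable*}{theorem}{MainOne}\label{main}
Let $G$ and $H$ be finitely generated groups with $W(G)\lee W(H)$, and suppose that $G$ is acylindrically hyperbolic. Then $G$ has an acylindrically hyperbolic quotient that is a finitely presented extension of $H$. If $G$ has no nontrivial finite normal subgroup, the quotient map can be made injective on any given finite set.

In particular, every finitely generated, recursively presented, acylindrically hyperbolic group has a finitely presented acylindrically hyperbolic quotient.
\end{restatable*}

This applies, for example, to groups with an infinite c.e.\ $C'(1/6)$ presentation on finitely many generators \cite{GS}. The relators of such a presentation are independent, yet finitely many other relations imply all of them without collapsing the group. In the version for systems of equations, only the system has to be effective.

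\begin{restatable*}{theorem}{MainTwo}\label{systems}
Let $R(\tuple{x})$ be a c.e.\ system of equations in finitely many unknowns. Suppose that it has a solution $\tuple{g}$ generating an acylindrically hyperbolic group with no nontrivial finite normal subgroup. Let $\Omega(\tuple{x})$ be a finite set of inequations true of $\tuple{g}$. Then there is a finite system of equations $\Theta(\tuple{x})$ such that:
\begin{enumerate}
\item in every group, each solution of $\Theta$ is a solution of $R$;
\item $\Theta\cup\Omega$ has a solution generating an acylindrically hyperbolic group.
\end{enumerate}
\end{restatable*}

Our main application concerns common quotients. Olshanskii's small cancellation theory \cite{Olshanskii} yields infinite groups that are quotients of all non-elementary hyperbolic groups. Minasyan and Osin \cite{MO} showed that such a group can be acylindrically hyperbolic. These constructions add new relations for each hyperbolic group, and they do not produce finite presentations. We are not aware of any earlier nontrivial finitely presented example.

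\begin{restatable*}{theorem}{MainThree}\label{common}
There is a two-generator, finitely presented, acylindrically hyperbolic group $Q$ that is a quotient of every non-elementary hyperbolic group. It can be chosen to contain any given finitely presented group.
\end{restatable*}

It follows that the fixed point properties obtained in \cite{ABJLMS,MO} for finitely generated groups, on contractible spaces and on $L^p$-spaces, occur in a finitely presented group (Corollary \ref{fixed}).

Finally, we return to existentially closed groups. For finitely generated $H$, there is a countable existentially closed group $M_H$ whose finitely generated subgroups are, up to isomorphism, the groups $K$ with $W(K)\lee W(H)$; see \cite[III.4]{Ziegler} and \cite[Section 5]{Scott}.

\begin{restatable*}{theorem}{MainFour}\label{ec}
For finitely generated groups $G$ and $H$, the following are equivalent:
\begin{enumerate}
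\item $M_H$ contains an acylindrically hyperbolic quotient of $G$.
\item $G$ has an acylindrically hyperbolic quotient that is a finitely presented extension of $H$.
\item $M_H$ is the union of an ascending chain of copies of quotients as in (2).
\end{enumerate}
\end{restatable*}

All four theorems rest on a new form of Higman's embedding, which preserves actions on hyperbolic spaces (Theorem \ref{embedding}). Given such an embedding, a theorem of Hull absorbs the auxiliary generators into $G$ at the cost of finitely many relations. The usual proof of Higman's theorem cannot be used for this. It makes $G$ commute with a nonabelian free group, which forces $G$ to have bounded orbits in every acylindrical action of the larger group. We therefore do not apply Higman's theorem to $G$. We cut each relator into a grid of small squares, sort the squares into four families of disjoint ones, and apply Higman's theorem to each family separately. No single family detects the large-scale geometry of $G$, but together they imply all the relators.

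The paper is organised as follows. Section 1 collects the results we quote. Section 2 develops tools for extending actions, and Section 3 proves the embedding theorem. Section 4 deduces Theorems \ref{main} and \ref{systems}. Section 5 builds the common quotient, and Section 6 treats existentially closed groups.

\section{Background}

We use basic facts about hyperbolic spaces and graphs of groups freely; see \cite{BH}. Graphs are connected and have edges of length one unless we rescale them explicitly. Actions on graphs are by automorphisms. Every isometric action on a geodesic hyperbolic space is equivariantly quasi-isometric to an action on a graph.

\subsection{Presentations}

Recall that $A\lee B$ if there is an effective procedure turning each enumeration of $B$ into an enumeration of $A$. We have $W(\pres{X}{R})\lee R$. A group is \emph{recursively presented} if it has a computable set of generators and a c.e.\ set of relators.

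We need the two-generator embedding of Higman, Neumann and Neumann, with the observation that its words do not depend on the group.

\begin{lemma}[{see \cite[Theorem IV.3.1]{LS}}]\label{names}
There is a computable sequence of words $w_n(a,b)$, $n\geq1$, with the following property. For every group $E$, every set $I$ of positive integers and every family $(e_n)_{n\in I}$ in $E$, the group $E$ embeds in $\pres{E,a,b}{e_n=w_n(a,b),\ n\in I}$.
\end{lemma}

\begin{proof}
Put $e_n=1$ for all other $n\geq0$. In $E*F(a,c)$, each of the families $(c^{-n}ac^n)_{n\geq0}$ and $(e_na^{-n}ca^n)_{n\geq0}$ freely generates a free group. Adjoin a stable letter $b$ conjugating the first family to the second. Then $c=b^{-1}ab$ and $e_n=b^{-1}c^{-n}ac^nba^{-n}c^{-1}a^n$, which defines $w_n$.
\end{proof}

\subsection{Acylindrically hyperbolic groups}

Let $G$ act on a hyperbolic graph $S$. An element $g$ is \emph{loxodromic} if $d(s,g^ns)$ grows linearly in $n$. The action is \emph{acylindrical} if for each $\varepsilon$ there are $L$ and $N$ such that, whenever $d(s,s')\geq L$, at most $N$ elements move both $s$ and $s'$ by at most $\varepsilon$. A loxodromic $g$ is \emph{WPD} if for all $\varepsilon$ and $s$ there is $n$ such that only finitely many elements move both $s$ and $g^ns$ by at most $\varepsilon$.

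An element is \emph{generalised loxodromic} if it is loxodromic for some acylindrical action on a hyperbolic graph. A group is \emph{acylindrically hyperbolic} if it has such an element and is not virtually cyclic.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{Osin}, \cite[Section 6]{DGO}, \cite[Section 5]{Hull}}]\label{facts}
\leavevmode
\begin{enumerate}
\item A group acting acylindrically on a hyperbolic graph has bounded orbits or contains a loxodromic element. In the second case it is virtually cyclic or acts non-elementarily.
\item An element that is loxodromic and WPD for some action on a hyperbolic graph is loxodromic for an acylindrical action on a hyperbolic Cayley graph (with respect to a possibly infinite generating set).
\item The centraliser of a generalised loxodromic element is virtually cyclic.
\item An acylindrically hyperbolic group has a largest finite normal subgroup, and the quotient by it is acylindrically hyperbolic.
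\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.1]{Hull}}]\label{hull}
Let $B$ act acylindrically on one of its Cayley graphs, assumed hyperbolic. Let $G\leq B$ act non-elementarily and normalise no nontrivial finite subgroup of $B$. Given $t_1,\dots,t_m\in B$ and a ball in this Cayley graph, there is an acylindrically hyperbolic quotient of $B$ by finitely many relations such that the ball maps injectively and the image of each $t_i$ lies in the image of $G$.
\end{theorem}

The finiteness of the set of relations comes from Hull's construction, which adds one relator for each $t_i$.

\subsection{Two criteria for hyperbolicity}

\begin{theorem}[{\cite[Proposition 2.6]{KR}}]\label{cone}
Take a hyperbolic graph and a family of connected, uniformly quasiconvex subgraphs. If an edge is added between any two vertices that lie in a common member of the family, the resulting graph is hyperbolic.
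\end{theorem}

The second criterion is used only in Section 5. It is the acylindrical case of the combination theorem of Bestvina and Feighn \cite{BF}, in which the flaring condition holds vacuously. For arbitrary trees of spaces, see \cite[Chapter 2]{KS}.

\begin{theorem}\label{combination}
Consider a tree of uniformly hyperbolic graphs in which the edge spaces are uniformly quasi-isometrically embedded in the vertex spaces. Suppose that, for each vertex in one of the two bipartite classes of the tree, the edge spaces of distinct incident edges have uniformly bounded nearest-point projections to one another. Then the total space is hyperbolic.
\end{theorem}

\section{Extending actions on hyperbolic graphs}

In this section we define what it means for an embedding to preserve an action. We show why this produces quotients, and then give a way to build such embeddings. A \emph{pair} $(G,S)$ is a group $G$ together with an action on a hyperbolic graph $S$.

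\begin{defn}
A pair $(\Gamma,S')$ \emph{extends} $(G,S)$ if $G\leq\Gamma$, the graph $S$ is $G$-equivariantly a subgraph of $S'$, and there is a map $\pi$ from the vertices of $S'$ to those of $S$ such that:
\begin{itemize}
\item $\pi$ is the identity on $S$, and is Lipschitz from the metric of $S'$ to that of $S$;
\item the sets $\pi(hS)$, for $h\in\Gamma\setminus G$, have uniformly bounded diameter in $S$.
\end{itemize}
\end{defn}

Composing the maps $\pi$ shows that this relation is transitive. We do not ask $\pi$ to be equivariant.

\subsection{From extensions to quotients}

\begin{lemma}\label{wpd}
Let $(\Gamma,S')$ extend $(G,S)$, where $G$ acts acylindrically on $S$, and let $g\in G$ be loxodromic on $S$. Then $g$ is generalised loxodromic in $\Gamma$. Moreover, each element of $\Gamma$ that commutes with a positive power of $g$ lies in $G$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $\pi$, and fix $s\in S$. Since $d_S\leq Ld_{S'}$ on $S$, the element $g$ is loxodromic on $S'$.

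Fix $\varepsilon$, and suppose that $h\in\Gamma$ moves both $s$ and $g^ns$ by at most $\varepsilon$ in $S'$. Then $\pi(hs)$ and $\pi(hg^ns)$ are within $L\varepsilon$ of $s$ and $g^ns$ respectively. So $\pi(hS)$ has diameter at least $d_S(s,g^ns)-2L\varepsilon$. For large $n$ this forces $h\in G$. Then $h$ moves both points by at most $L\varepsilon$ in $S$, and for large $n$ acylindricity leaves finitely many possibilities. Changing the base point only changes $\varepsilon$, so $g$ is WPD on $S'$. Now apply Theorem \ref{facts}(2).

If $h$ commutes with $g^m$, it moves all the points $g^{mn}s$ by the same amount. The argument above gives $h\in G$.
\end{proof}

\begin{prop}\label{absorb}
Let $(B,S')$ extend $(G,S)$, with $B$ finitely generated. Suppose that $G$ acts acylindrically on $S$ with a loxodromic element, is not virtually cyclic, and has no nontrivial finite normal subgroup. Let $H\leq B$ commute with a copy of $\mathbb{Z}^2$, and let $\Omega\subseteq B$ be finite.

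Then $B$ has an acylindrically hyperbolic quotient by finitely many relations onto which $G$ maps surjectively and into which $H\cup\Omega$ maps injectively.
\end{prop}

\begin{proof}
Take $g\in G$ loxodromic on $S$. By Lemma \ref{wpd} and Theorem \ref{facts}(2), $g$ is loxodromic for an acylindrical action of $B$ on a hyperbolic Cayley graph. By Theorem \ref{facts}(1), $G$ acts non-elementarily on this graph. A finite subgroup normalised by $G$ commutes with a positive power of $g$. It therefore lies in $G$, and so is trivial.

By Theorem \ref{facts}(3), no element of $H$ is loxodromic. Hence $H$ has bounded orbits, and $H\cup\Omega$ lies in a ball. Apply Theorem \ref{hull} to this ball and a finite generating set of $B$.
\end{proof}

\subsection{Building extensions from graphs of groups}

Let $(G,S)$ be a pair. Let $\Gamma$ be the fundamental group of a graph of groups, possibly infinite, with a distinguished vertex whose group is $G$. For each edge at that vertex, choose a vertex of $S$ fixed by the edge group.

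In the Bass--Serre tree, replace each vertex $hG$ by a copy $hS$ of $S$, and attach the incident edges equivariantly at the chosen vertices. We call the resulting $\Gamma$-graph $T$ the \emph{blow-up}. Every edge coming from the tree separates $T$. So a geodesic in $T$ projects to a geodesic in the tree, and it crosses each copy of $S$ along a geodesic of that copy.

\begin{defn}
A subgroup $A\leq\Gamma$ is \emph{thin} if there are a vertex $p$ of $T$ and a constant $D$ such that every geodesic from $p$ to a point of $Ap$ stays within $D$ of $Ap$ and has at most $D$ edges in each copy of $S$.
\end{defn}

\begin{lemma}\label{thin}
Given finitely many thin subgroups of $\Gamma$, there is a pair $(\Gamma,S')$ extending $(G,S)$ in which they all have bounded orbits.
\end{lemma}

\begin{proof}
Each embedded cycle of $T$ lies in a copy of $S$, so $T$ is hyperbolic. For each given subgroup $A$, the sets $hAp$ with $h\in\Gamma$ are $D$-quasiconvex. Their $(D+1)$-neighbourhoods are therefore connected and uniformly quasiconvex. Let $S'$ be the hyperbolic graph obtained by applying Theorem \ref{cone} to all these neighbourhoods. The group $\Gamma$ acts on $S'$, and each $A$ has bounded orbits.

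Let $\pi$ be the nearest-point projection of $T$ onto $S$. It is $1$-Lipschitz on $T$, and it is constant on $hS$ for $h\notin G$. If $\pi(q)\neq\pi(q')$, then every geodesic from $q$ to $q'$ crosses $S$ from $\pi(q)$ to $\pi(q')$. So thinness shows that $\pi(hAp)$ has diameter at most $D$. The endpoints of an added edge thus have images at distance at most $3D+2$, and $\pi$ is Lipschitz on $S'$.
\end{proof}

\begin{rem}\label{fix}
Suppose that finitely many subgroups $E\leq G$ have bounded orbits in $S$. We may then assume that each fixes a vertex. Indeed, fix $s\in S$, and for each coset $hE$ add a vertex adjacent to all of $hEs$. The new graph is quasi-isometric to $S$. Sending each new vertex to one of its neighbours shows that the new pair extends the old one.
\end{rem}

\section{A Higman embedding that preserves hyperbolic actions}

This section proves the embedding theorem. For later use, we allow $G$ to be infinitely generated, and we allow $R$ to be only part of a presentation.

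\begin{theorem}\label{embedding}
Let $G$ be generated by a computable set $X$, let $R$ be a set of words on $X$ that are trivial in $G$, and let $H$ be a finitely generated group with $R\lee W(H)$. Then there is a group $B$ containing $G$ and $H$ with the following properties.
\begin{enumerate}
\item $B=\pres{Y}{\Sigma\cup W(H)\cup W(G)}$, where $Y$ and $\Sigma$ are finite and the generators of $G$ and $H$ are written as words on $Y$. The relations $R$ follow from $\Sigma\cup W(H)$. In particular, if $G=\pres{X}{R}$, then $B$ is a finitely presented extension of $H$.
\item $H$ commutes with a copy of $\mathbb{Z}^2$ in $B$.
\item Let $(G,S)$ be any pair with $\sup_{x\in X}d(s,xs)<\infty$ for some vertex $s$. Then some pair $(B,S')$ extends $(G,S)$.
\end{enumerate}
\end{theorem}

We build groups $G\leq G_1\leq G_2\leq B$, none of which depends on $S$. Fixing a pair $(G,S)$ and a vertex $s$ as in (3), we extend the action at each step.

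For each $x\in X$, add a generator $\bar x$ for $x^{-1}$ and the relator $x\bar x$. In this way we may assume that $R$ consists of nonempty positive words.

\subsection{Cutting the relators into squares}

We give the presentation complex $\cK$ of $\pres{X}{R}$ a finer cell structure. Let $o$ be its base vertex. Subdivide the loop $x$ at a new vertex $m_x$. Give the edge from $o$ to $m_x$ colour $0$, and the edge from $m_x$ to $o$ colour $1$.

For $r=x_1\cdots x_\ell\in R$, put $N=2\ell$, and regard the disc of $r$ as the grid $[0,N]^2$ of unit squares. Its top side is attached along the subdivided word $r$. Its other three sides are collapsed to $o$. The edges that are not collapsed receive colours as follows:
\begin{itemize}
\item the edge from $(i,j)$ to $(i+1,j)$ has colour $0$ if $i$ is even, and $1$ if $i$ is odd;
\item the edge from $(i,j)$ to $(i,j+1)$ has colour $2$ if $j$ is even, and $3$ if $j$ is odd.
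\end{itemize}
On the top side this agrees with the colours already chosen. The parities of its lower left corner assign to each square a \emph{type} $(\alpha,\beta)\in\{0,1\}\times\{2,3\}$, and all its edges have colour $\alpha$ or $\beta$. Let $\cK_{\alpha\beta}$ be the subcomplex consisting of all vertices, all edges of colour $\alpha$ or $\beta$, and all squares of type $(\alpha,\beta)$.

\begin{lemma}\label{components}
Each component of $\cK_{\alpha\beta}$ is simply connected, and any two of its vertices are joined in it by a path of at most four edges.
\end{lemma}

\begin{proof}
The edges of colour $\alpha$ in the subdivided loops form a star centred at $o$. Every other edge of colour $\alpha$ or $\beta$ lies in a square of type $(\alpha,\beta)$. Within each grid, the closed squares of this type are pairwise disjoint.

A square that misses the boundary of its grid is therefore a component by itself. Any other square meets the boundary in one side or in two adjacent sides. It becomes a disc attached to the star along $o$ or along a single edge. These discs are disjoint away from the star, and each of their vertices is within two edges of $o$.
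\end{proof}

Next we assign an element $g(e)\in G$ to each oriented edge $e$ of $\cK$. The two halves of the loop $x$ receive $1$ and $x$, in that order. In the grid of $r$, put
\[ p(i,N)=x_1\cdots x_{\lfloor i/2\rfloor},\qquad p(i,j)=1\quad(j<N). \]
The edge from $(i,j)$ to $(i',j')$ receives $p(i,j)^{-1}p(i',j')$. This agrees with the earlier choice on the top side. Since $r=1$ in $G$, it gives $1$ on the collapsed edges. The product of the $g(e)$ around each square is $1$.

Let $C$ be the vertex set of $\cK$. The next lemma says that the grids are fine enough.

\begin{lemma}\label{fine}
There are a map $\xi$ from $C$ to the vertices of $S$ and a constant $D$ such that $d(\xi(c),g(e)\xi(c'))\leq D$ for every edge $e$ from $c$ to $c'$.
\end{lemma}

\begin{proof}
Let $\kappa=\sup_x d(s,xs)$, and put $\xi(o)=\xi(m_x)=s$. This handles the subdivided loops.

In the grid of $r$, choose a geodesic $\gamma_i$ from $s$ to $p(i,N)s$ for each $i$. Let $\eta(i,j)$ be its vertex at distance $\lfloor j|\gamma_i|/N\rfloor$ from $s$. On the boundary of the grid we have $\eta(i,j)=p(i,j)s$. Put $\xi=\eta$ at interior vertices. The distance to be bounded is then the distance between the values of $\eta$ at two adjacent grid points.

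For a vertical edge this is at most $\kappa+1$, because $|\gamma_i|\leq\kappa N$. For a horizontal edge it is bounded in terms of $\kappa$ and the hyperbolicity constant of $S$, because $\gamma_i$ and $\gamma_{i+1}$ start together and end at most $\kappa$ apart.
\end{proof}

\subsection{Four subgroups with bounded orbits}

Let $G_1=G*F(C\setminus\{o\})$, and interpret $o$ as $1\in G_1$. The \emph{label} of an edge $e$ from $c$ to $c'$ is
\[ \hat e=c^{-1}g(e)c'\in G_1. \]
The labels satisfy the \emph{square relations}, which say that the product around each square is $1$. Collapsed edges are omitted from these products.

\begin{lemma}\label{presentation}
$G_1$ is presented by the edges of $\cK$, subject to the square relations and $W(G)$. Here each $x\in X$ is written as the product of the two halves of its loop. The relations $R$ follow from the square relations alone.
\end{lemma}

\begin{proof}
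The edges and the square relations present the fundamental group of the complex obtained from $\cK$ by identifying all its vertices. This is the free product of $\pi_1(\cK)=\pres{X}{R}$ with a free group. The free group has a basis consisting of one chosen path from $o$ to each $c\neq o$. Adding $W(G)$ replaces the first factor by $G$. The labelling is the identity on $G$, and it sends the path to $c$ to $g_cc$ for some $g_c\in G$. It is therefore an isomorphism onto $G_1$.
\end{proof}

For $0\leq\alpha\leq3$, let $E_\alpha\leq G_1$ be generated by the labels of the edges of colour $\alpha$. For each type $(\alpha,\beta)$, put $A_{\alpha\beta}=\langle E_\alpha,E_\beta\rangle$.

\begin{lemma}\label{first}
The group $A_{\alpha\beta}$ is presented by the edges and squares of $\cK_{\alpha\beta}$. There is a pair $(G_1,S_1)$ extending $(G,S)$ in which the four groups $A_{\alpha\beta}$ have bounded orbits.
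\end{lemma}

\begin{proof}
Regard $G_1$ as the fundamental group of a graph of groups with two vertices, carrying $1$ and $G$, and with one edge between them for each $c\in C$. The vertices of the Bass--Serre tree are the elements $h\in G_1$ and the cosets of $G$. An edge $(h,c)$ joins $h$ to $hc^{-1}G$. Form the blow-up $T$ by attaching this edge to $hc^{-1}\xi(c)$.

Let $A$ be the abstract group presented by the edges and squares of $\cK_{\alpha\beta}$. If $c$ and $c'$ lie in the same component, then all paths from $c$ to $c'$ in that component define the same element $[c,c']\in A$, by Lemma \ref{components}. Its image in $G_1$ has the form $a=c^{-1}gc'$, where $d(\xi(c),g\xi(c'))\leq4D$ by Lemmas \ref{components} and \ref{fine}. So $T$ contains a path through the vertices
\begin{equation}\label{path}
1,\quad c^{-1}\xi(c),\quad c^{-1}g\xi(c'),\quad a.
\end{equation}
It begins with the edge $(1,c)$, has at most $4D$ edges in $c^{-1}S$, and ends with the edge $(a,c')$.

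We have $[c,c]=1$ and $[c,c'][c',c'']=[c,c'']$. So every nontrivial element of $A$ can be written as
\[ [c_1,c_1']\cdots[c_k,c_k'],\qquad k\geq1,\quad c_i\neq c_i',\quad c_i'\neq c_{i+1}. \]
Concatenate the corresponding translates of the paths \eqref{path}. Consecutive tree edges have different second coordinates, so the projection to the tree does not backtrack. Hence the image of the element in $G_1$ is nontrivial, and $A\cong A_{\alpha\beta}$.

It also follows that every geodesic from $1$ to a point of $A_{\alpha\beta}$ has at most $4D$ edges in each copy of $S$, and meets $A_{\alpha\beta}$ at least once in every $4D+2$ steps. So $A_{\alpha\beta}$ is thin, and Lemma \ref{thin} applies.
\end{proof}

\subsection{Passing to eight generators}

An edge of $\cK$ is specified either by a generator and a colour, or by a word $r$ and a position in its grid. Code these data by distinct positive integers $n(e)$, computably and without reference to $R$. For $0\leq\alpha\leq3$, put
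\[ \hat E_\alpha=\pres{E_\alpha,a_\alpha,b_\alpha}{\hat e=w_{n(e)}(a_\alpha,b_\alpha)\text{ for each edge $e$ of colour }\alpha}. \]
This group is generated by $a_\alpha$ and $b_\alpha$, and it contains $E_\alpha$ by Lemma \ref{names}. Let $G_2$ be obtained by amalgamating each $\hat E_\alpha$ with $G_1$ along $E_\alpha$. Put $\hat A_{\alpha\beta}=\langle\hat E_\alpha,\hat E_\beta\rangle\leq G_2$.

Let $R_{\alpha\beta}$ be the set of square relations of type $(\alpha,\beta)$, with each edge $e$ replaced by its word $w_{n(e)}$. These are words in $a_\alpha,b_\alpha,a_\beta,b_\beta$. Each $r\in R$ contributes a finite set of them that can be computed from $r$, so $R_{\alpha\beta}\lee R$. By Lemma \ref{presentation},
\begin{equation}\label{gtwo}
G_2=\Bigl\langle a_0,b_0,\dots,a_3,b_3\Bigm|W(G)\cup\bigcup_{\alpha,\beta}R_{\alpha\beta}\Bigr\rangle,
\end{equation}
and $R$ follows from $\bigcup R_{\alpha\beta}$.

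\begin{lemma}\label{second}
We have $\hat A_{\alpha\beta}=\pres{a_\alpha,b_\alpha,a_\beta,b_\beta}{R_{\alpha\beta}}$. There is a pair $(G_2,S_2)$ extending $(G_1,S_1)$ in which the four groups $\hat A_{\alpha\beta}$ have bounded orbits.
\end{lemma}

\begin{proof}
Write an element of the abstract amalgam $\hat E_\alpha*_{E_\alpha}A_{\alpha\beta}*_{E_\beta}\hat E_\beta$ as
\[ h=y_0z_1y_1\cdots z_ky_k,\qquad y_i\in A_{\alpha\beta},\quad z_i\in\hat E_\alpha\cup\hat E_\beta, \]
with $k$ least. Then no $z_i$ lies in its edge group. Also, if $z_i$ and $z_{i+1}$ lie in the same $\hat E_\gamma$, then $y_i\notin E_\gamma$. So the expression is reduced for the graph of groups defining $G_2$. Hence the amalgam maps isomorphically onto $\hat A_{\alpha\beta}$, and Lemma \ref{first} gives the presentation.

By Remark \ref{fix}, we may assume that each $E_\gamma$ fixes a vertex $s_\gamma$ of $S_1$. Use these vertices to form the blow-up. Put $h_0=1$ and $h_i=y_0z_1\cdots y_{i-1}z_i$. Since the expression is reduced, a geodesic from $s$ to $hs$ visits exactly the copies $h_0S_1,\dots,h_kS_1$, with two tree edges between consecutive copies. It enters and leaves $h_iS_1$ at points of
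\[ h_iA_{\alpha\beta}\{s,s_\alpha,s_\beta\}. \]
This set contains $h_is\in\hat A_{\alpha\beta}s$, and its diameter is bounded independently of $h$ and $i$. So $\hat A_{\alpha\beta}$ is thin, and Lemma \ref{thin} applies.
\end{proof}

\subsection{Applying Higman's theorem}

\begin{proof}[Proof of Theorem \ref{embedding}]
By Lemma \ref{second},
\[ W(\hat A_{\alpha\beta})\lee R_{\alpha\beta}\lee R\lee W(H). \]
Theorem \ref{higman} embeds $\hat A_{\alpha\beta}$ in a finitely presented extension $P_{\alpha\beta}$ of a copy of $H$. Replace $P_{02}$ by $P_{02}\times\mathbb{Z}^2$.

Form a graph of groups with vertex groups $G_2$ and the four $P_{\alpha\beta}$. Join $G_2$ to $P_{\alpha\beta}$ by an edge with group $\hat A_{\alpha\beta}$. Join $P_{02}$ to each of the other three $P_{\alpha\beta}$ by an edge with group $H$. Let $B$ be the fundamental group, and identify $H$ with its copy in $P_{02}$. Then (2) holds.

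The group $B$ is finitely generated. Its relations are those of \eqref{gtwo}, those of the groups $P_{\alpha\beta}$, and the edge relations. Finitely many edge relations suffice, since the edge groups are finitely generated. The relations $R_{\alpha\beta}$ hold in $P_{\alpha\beta}$, so they can be deleted from \eqref{gtwo}. The relations of the $P_{\alpha\beta}$ consist of a finite set and four copies of $W(H)$. The four copies of $H$ are conjugate, so one copy of $W(H)$ is enough.

What remains is $\Sigma\cup W(H)\cup W(G)$ for a finite set $\Sigma$. The deletions did not use $W(G)$. So $\Sigma\cup W(H)$ implies $\bigcup R_{\alpha\beta}$, and hence $R$. This proves (1).

For (3), use Remark \ref{fix} to make each $\hat A_{\alpha\beta}$ fix a vertex of $S_2$. Lemma \ref{thin}, with no thin subgroups, gives a pair $(B,S')$ extending $(G_2,S_2)$. By transitivity it extends $(G,S)$.
\end{proof}

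The embedding already has a consequence of its own. An acylindrical action on a hyperbolic space is \emph{universal} if every generalised loxodromic element is loxodromic for it. Answering a question of Osin, Abbott \cite{Abbott} showed that Dunwoody's finitely generated inaccessible group $J$ has no such action. That group is not finitely presented.

\begin{cor}\label{universal}
Every finitely generated, recursively presented group $G$ embeds in a finitely presented group in which all generalised loxodromic elements of $G$ remain generalised loxodromic. Hence there is a finitely presented group with no universal acylindrical action.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{embedding} with $H=1$ and Lemma \ref{wpd}. The explicit construction of $J$ in \cite{Dunwoody} gives a recursive presentation. A universal action of the resulting finitely presented group would restrict to a universal action of $J$.
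\end{proof}

\section{Finitely presented quotients}

We now combine the two preceding sections, and then examine the computability hypothesis.

\subsection{Removing the auxiliary unknowns}

\MainOne

\begin{proof}
Factoring out the largest finite normal subgroup adds finitely many relations. So by Theorem \ref{facts}(4), we may assume that this subgroup is trivial. Choose an acylindrical action of $G$ on a hyperbolic graph $S$ with a loxodromic element.

Apply Theorem \ref{embedding} to a finite generating set and $R=W(G)$. We obtain a finitely presented extension $B$ of $H$ and a pair $(B,S')$ extending $(G,S)$. Proposition \ref{absorb} gives an acylindrically hyperbolic quotient $Q$ of $B$ by finitely many relations. The group $G$ maps onto $Q$, while $H$ and the given finite set map injectively. In particular, $Q$ is a finitely presented extension of $H$. The last assertion is the case $H=1$.
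\end{proof}

\MainTwo

\begin{proof}
Apply Theorem \ref{embedding} to $G=\langle\tuple{g}\rangle$, the set $R$ and $H=1$. Let $\tuple{y}$ list $Y$, and let $\tuple{g}=\tuple{U}(\tuple{y})$ be the expressions used in part (1). Thus $\Sigma(\tuple{y})$ implies $R(\tuple{U}(\tuple{y}))$.

Proposition \ref{absorb} gives an acylindrically hyperbolic quotient $Q$ of $B$ in which the image of $\tuple{g}$ generates and satisfies $\Omega$. Choose words $\tuple{V}$ with $\tuple{y}=\tuple{V}(\tuple{g})$ in $Q$. Let $\Theta(\tuple{x})$ consist of $\Sigma(\tuple{V}(\tuple{x}))$ and the equations $\tuple{x}=\tuple{U}(\tuple{V}(\tuple{x}))$. Then $\Theta$ implies $R$, and the image of $\tuple{g}$ in $Q$ solves $\Theta\cup\Omega$.
\end{proof}

\subsection{Failure at the PA degrees}

A Turing degree is a \emph{PA degree} if it computes a member of every nonempty computably bounded $\Pi^0_1$-class. There are low PA degrees. So the next proposition shows that a low word problem is no substitute for a recursive presentation.

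\begin{prop}\label{sharp}
Every PA degree computes the word problem of a two-generator acylindrically hyperbolic group with no nontrivial recursively presented quotient.
\end{prop}

\begin{proof}
List the c.e.\ normal subgroups of $F(a,b)$ effectively as $N_1,N_2,\dots$. Put $u_k=\prod_{j=1}^{100}ab^{200k+j}$. If $N_k$ is proper, then it omits one of the three words $u_k$, $au_k$, $u_kb$.

Consider the ways of choosing, for each $k$, one of these words that is not among the first two of them to be enumerated into $N_k$. These choices form a nonempty computably bounded $\Pi^0_1$-class. Take a choice $(r_k)$ computable in the given degree, and let $G=\pres{a,b}{r_1,r_2,\dots}$. If $N_k$ is proper, then $r_k\notin N_k$. So $G$ has no nontrivial recursively presented quotient.

The exponents of $b$ in the relators are all different, so no piece contains a word $(ab^na)^{\pm1}$ with $n>0$. The presentation therefore satisfies $C'(1/6)$. Hence $G$ is nontrivial, and Dehn's algorithm computes $W(G)$ from $(r_k)$. Since $G$ is not recursively presented, it is not virtually cyclic. It is then acylindrically hyperbolic by \cite{GS}.
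\end{proof}

\section{A finitely presented quotient of all hyperbolic groups}

In this section we prove the following theorem.

\MainThree

We amalgamate a computable list of hyperbolic groups over a common copy of $F=F(a,b)$, and then make $F$ map onto a finitely presented group. As in \cite{MO}, the geometric constants have to be uniform along the list. We also need the required choices to be verifiable by an algorithm.

\subsection{Choosing free subgroups effectively}

Let $L$ be a hyperbolic group with a finite generating set. Let $u,v\in L$, let $\lambda$ be a positive integer, and let $d_\lambda$ be the metric of the Cayley graph divided by $\lambda$. Consider the following conditions, with distances measured in $d_\lambda$.
\begin{itemize}
\item[(C1)] Geodesic triangles are $1$-slim.
\item[(C2)] The four elements $u^{\pm1},v^{\pm1}$ have lengths in $[100,101]$ and are pairwise at least $198$ apart.
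\end{itemize}
Call a constant \emph{absolute} if it is independent of $L,u,v,\lambda$. By the local-to-global principle, (C1) and (C2) imply that $a\mapsto u$, $b\mapsto v$ defines a quasi-isometric embedding $F\to(L,d_\lambda)$ with absolute constants. We identify $F$ with its image, which is quasiconvex with an absolute constant.

If two points have distant projections to $F$, then a geodesic joining them runs alongside $F$ between those projections. The cosets of $F$ are also quasiconvex. So there is an absolute integer $\rho\geq1000$ such that, whenever the projection of $hF$ to $F$ has diameter greater than $20\rho$,
\begin{equation}\label{close}
\text{two points of $F$, at a distance in $[10\rho,11\rho]$, are both within $\rho$ of $hF$.}
\end{equation}
Fix such a $\rho$. Our last condition is:
\begin{itemize}
\item[(C3)] No coset $hF\neq F$ satisfies \eqref{close}.
\end{itemize}

\begin{lemma}\label{exists}
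Let $L$ be non-elementary hyperbolic with no nontrivial finite normal subgroup. Then (C1)--(C3) hold for some $u,v,\lambda$, and $\lambda$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
The group $L$ contains a malnormal quasiconvex free subgroup $F_0=F(s,t)$. Indeed, it contains a hyperbolically embedded one by \cite[Theorem 2.24]{DGO}, and such subgroups are almost malnormal and undistorted \cite[Section 4]{DGO}. For large $n$, put
\[ u=sts\,t^2s\cdots t^ns,\qquad v=tst\,s^2t\cdots s^mt,\qquad \lambda=\lfloor|u|/100\rfloor, \]
where $|\cdot|$ is word length in $L$ and $m$ is least with $|v|\geq|u|$. Below, implied constants refer to the unscaled metric and do not depend on $n$.

Since $F_0$ is undistorted, $|u|\asymp n^2$, $m\asymp n$ and $|v|-|u|=O(n)$. The words $u^{\pm1},v^{\pm1}$ begin with four different letters. So the distance between any two of them is the sum of their lengths, up to $O(1)$. This gives (C1) and (C2) for large $n$.

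Suppose that $hF$ satisfies \eqref{close}, with points $f_1,f_2\in F$ and nearby points $f_1',f_2'\in hF$. Let $\gamma$ be the reduced $\{s,t\}$-path from $f_1$ to $f_2$, and let $\gamma'$ be the one from $f_1'$ to $f_2'$. Each is a concatenation, without cancellation, of blocks labelled $u^{\pm1}$ and $v^{\pm1}$. Each is within Hausdorff distance $O(1)$ of a geodesic.

By slimness of quadrilaterals, $\gamma$ has two vertices that are at least $5\rho\lambda$ apart and within $O(1)$ of $\gamma'$. Neighbourhoods of a fixed radius of distinct cosets of $F_0$ have uniformly bounded intersections. So for large $n$ we get $h\in F_0$. Now $\gamma$ and $\gamma'$ are geodesics in the Cayley tree of $F_0$, and they share a subpath whose endpoints are at least $4\rho\lambda$ apart in $L$. Blocks have diameter at most $102\lambda$, so this subpath contains a whole block of $\gamma$.

In a reduced concatenation of blocks, the word $st^5s$ occurs only at one position of a block $u$, and $ts^5t$ only at one position of a block $v$. The corresponding statements hold for inverses. So the shared block is also a block of $\gamma'$, up to orientation. Its endpoints lie in $F\cap hF$, and hence $hF=F$.
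\end{proof}

\begin{lemma}\label{list}
There is a computable list of finite presentations of groups $L_i$, with data $u_i,v_i,\lambda_i$ satisfying (C1)--(C3), such that every non-elementary hyperbolic group maps onto some $L_i$.
\end{lemma}

\begin{proof}
There is a procedure that halts exactly on the finite presentations of hyperbolic groups, and that returns a slimness constant $\delta$ and a solution to the word problem \cite{Papasoglu}. For each presentation on which it halts, run through all $u$, $v$ and $\lambda\geq\delta$. Then (C1) holds, and (C2) is decidable.

When (C2) holds, membership in $F$ is decidable, because we have bounds on the distortion of $F$. In \eqref{close}, we may translate the first point to $1$ and then take $d_\lambda(1,h)\leq\rho$. So (C3) is a finite check.

List all the data that pass these tests. By Lemma \ref{exists}, the list contains the quotient of each non-elementary hyperbolic group by its largest finite normal subgroup.
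\end{proof}

\subsection{The amalgam}

Let $G$ be the free product of all the $L_i$, amalgamated over $F$. It is recursively presented on the set $X$ consisting of $a$, $b$ and the generators of the $L_i$. Put
\[ Z_i=\{a,b\}\cup\{h\in L_i:|h|\leq\lambda_i\}. \]
Let $S$ be the Cayley graph of $G$ with respect to $\bigcup_iZ_i$, and let $S_F$ be the Cayley tree of $F$.

\begin{lemma}\label{amalgam}
The graph $S$ is hyperbolic, and $(G,S)$ extends $(F,S_F)$.
\end{lemma}

\begin{proof}
The Bass--Serre tree has vertices $gF$ and $gL_i$, with $gF$ adjacent to each $gL_i$. The graph $S$ is quasi-isometric to the associated tree of spaces. Its vertex spaces are copies of $S_F$ and of the Cayley graphs of $(L_i,Z_i)$, and its edge spaces are copies of $S_F$. The Cayley graph of $(L_i,Z_i)$ is quasi-isometric to $(L_i,d_{\lambda_i})$ with absolute constants. So (C1)--(C3) give the hypotheses of Theorem \ref{combination}, and $S$ is hyperbolic.

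For each $i$ and each coset $hF\neq F$ of $F$ in $L_i$, choose a point of its projection to $F$. Define $\pi\colon G\to F$ to be the identity on $F$. For $g\notin F$, the path from $F$ to $gF$ in the tree begins $F,L_i,hF$; let $\pi(g)$ be the point chosen for $hF$.

Then $\pi$ is constant on each coset $gF\neq F$ and on each coset $gL_i\neq L_i$. On $L_i$ it is within $20\rho$ of the nearest-point projection to $F$, by (C3). That projection is coarsely Lipschitz with absolute constants. Every edge of $S$ lies in a coset of some $L_i$, so $\pi$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
Let $H$ be the given finitely presented group. Each element of $X$ moves the vertex $1$ of $S$ by at most $1$. So Theorem \ref{embedding}, applied to the recursive presentation of $G$, gives a finitely presented group $B\geq H$ and a pair $(B,S')$ extending $(G,S)$. By Lemma \ref{amalgam}, this pair extends $(F,S_F)$.

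Apply Proposition \ref{absorb} to the latter extension. We obtain a finitely presented acylindrically hyperbolic quotient $Q$ of $B$ that contains $H$ and onto which $F$ maps. Since $F\leq L_i\leq B$, each $L_i$ maps onto $Q$. Lemma \ref{list} completes the proof.
\end{proof}

\begin{cor}\label{fixed}
There is a finitely presented acylindrically hyperbolic group that has a global fixed point in each of the following:
\begin{enumerate}
\item every action by homeomorphisms on a contractible Hausdorff space of finite covering dimension;
\item every action by affine isometries on an $L^p$-space, $2\leq p<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
We argue as in \cite{MO}. For each dimension, some non-elementary hyperbolic group has property (1) in that dimension \cite{ABJLMS}. For each $p$, some non-elementary hyperbolic group has property (2) for that $p$ \cite{DM}. These properties pass to the common quotient $Q$.
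\end{proof}

\section{Existentially closed groups as unions of quotients}

We end with the consequences for existentially closed groups. We use the standard fact that an isomorphism between finitely generated subgroups of such a group is induced by conjugation. This holds because the conjugating element exists in an HNN extension.

\MainFour

\begin{proof}
Clearly (3) implies (2). Also (2) implies (1), since every finitely presented extension of $H$ embeds in $M_H$.

Assume (1), and let $G'$ be the given quotient, so that $W(G')\lee W(H)$. Let $K\leq M_H$ be finitely generated. By Theorem \ref{higman}, $K$ embeds in a finitely presented extension $P$ of $H$. We have $W(G')\lee W(P)$. So Theorem \ref{main} gives an acylindrically hyperbolic quotient $Q$ of $G'$ that is a finitely presented extension of $P$, and hence of $H$.

Embed $Q$ in $M_H$. After a conjugation, the copy of $K$ inside $Q$ coincides with $K$. Thus every finitely generated subgroup of $M_H$ lies in a copy of a quotient as in (2). Since $M_H$ is countable, (3) follows.
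\end{proof}

In particular, the group $M_{\{1\}}$, which Scott shows to be $0'$-computable, is an ascending union of finitely presented common quotients of all non-elementary hyperbolic groups. For arbitrary existentially closed groups we have the following.

\begin{cor}
There is a finite system of equations $\Theta(x,y)$ such that:
\begin{enumerate}
\item every solution generates a quotient of every non-elementary hyperbolic group;
\item in every existentially closed group, each finite set lies in a subgroup generated by a solution.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Theta$ present the group $Q$ of Theorem \ref{common}. Then (1) is immediate. Let $\tuple{k}$ be a finite tuple in an existentially closed group $M$. Every countable group embeds in a quotient of any given acylindrically hyperbolic group \cite[Theorem 8.1]{DGO}. So for suitable words $\tuple{V}$, the system consisting of $\Theta(x,y)$ and $\tuple{k}=\tuple{V}(x,y)$ is solved in a supergroup of $\langle\tuple{k}\rangle$. Amalgamating over $\langle\tuple{k}\rangle$ solves it in a supergroup of $M$, and hence in $M$.
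\end{proof}

The quotients built here are acylindrically hyperbolic, so they are far from simple. Our method does not decide whether the Boone--Higman theorem of \cite{OpenAI} also has a dual. The following question is closely related to \cite[Question 2]{CGP}.

\begin{quest}
Does every non-elementary hyperbolic group have an infinite, finitely presented, simple quotient?
\end{quest}

\begin{thebibliography}{ABJ+09}

\bibitem[Abb16]{Abbott} C.~R. Abbott, \emph{Not all finitely generated groups have universal acylindrical actions}, Proc. Amer. Math. Soc. 144 (2016), 4151--4155.

\bibitem[ABJ+09]{ABJLMS} G.~Arzhantseva, M.~R. Bridson, T.~Januszkiewicz, I.~J. Leary, A.~Minasyan and J.~\'Swi\c{a}tkowski, \emph{Infinite groups with fixed point properties}, Geom. Topol. 13 (2009), 1229--1263.

\bibitem[BF92]{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101.

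\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CGP07]{CGP} Y.~de Cornulier, L.~Guyot and W.~Pitsch, \emph{On the isolated points in the space of groups}, J. Algebra 307 (2007), 254--277.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem[DM19]{DM} C.~Dru\c{t}u and J.~M. Mackay, \emph{Random groups, random graphs and eigenvalues of $p$-Laplacians}, Adv. Math. 341 (2019), 188--254.

\bibitem[Dun93]{Dunwoody} M.~J. Dunwoody, \emph{An inaccessible group}, in Geometric group theory, Vol.~1, London Math. Soc. Lecture Note Ser. 181, 1993, 75--78.

\bibitem[GS18]{GS} D.~Gruber and A.~Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018), 2501--2552.

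\bibitem[Hig61]{Higman} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem[Hul16]{Hull} M.~Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. 10 (2016), 1077--1119.

\bibitem[KR14]{KR} I.~Kapovich and K.~Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. 8 (2014), 391--414.

\bibitem[KS24]{KS} M.~Kapovich and P.~Sardar, \emph{Trees of hyperbolic spaces}, Math. Surveys Monogr. 282, Amer. Math. Soc., 2024.

\bibitem[LS77]{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mil81]{Miller} C.~F. Miller III, \emph{The word problem in quotients of a group}, in Aspects of effective algebra (Clayton, 1979), 1981, 246--250.

\bibitem[MO19]{MO} A.~Minasyan and D.~Osin, \emph{Acylindrically hyperbolic groups with exotic properties}, J. Algebra 522 (2019), 218--235.

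\bibitem[Ols93]{Olshanskii} A.~Yu. Olshanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem[OS01]{OS} A.~Yu. Olshanskii and M.~V. Sapir, \emph{Length and area functions on groups and quasi-isometric Higman embeddings}, Internat. J. Algebra Comput. 11 (2001), 137--170.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{Finite algebraic envelopes and the Boone--Higman conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Osi16]{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem[Pap96]{Papasoglu} P.~Papasoglu, \emph{An algorithm detecting hyperbolic groups}, in Geometric and computational perspectives on infinite groups, DIMACS Ser. 25, 1996, 193--200.

\bibitem[Sco24]{Scott} I.~Scott, \emph{On effective constructions of existentially closed groups}, arXiv:2404.11524.

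\bibitem[Wag25]{Wagner} F.~Wagner, \emph{Quasi-isometric Higman embeddings and the Dehn function}, arXiv:2509.17841.

\bibitem[Zie80]{Ziegler} M.~Ziegler, \emph{Algebraisch abgeschlossene Gruppen}, in Word problems II, North-Holland, 1980, 449--576.

\end{thebibliography}

\end{document}
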